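# Gravitational decoherence from a classical potential with arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Newtonian potential decoheres the quantum matter that sources it. The Diósi–Penrose rate $E_G/\hbar$ is known to be the least possible when the source is monitored continuously and without memory. We remove both assumptions. For one mass in two places, and any potential with unbiased phase noise, the visibility of the Newtonian fringe is at most $1/(1+|\sin(E_Gt/\hbar)|)$. This bound is attained up to $E_Gt/\hbar=\pi/2$, and without memory it yields the Diósi–Penrose rate. For mass shared continuously between two places we need no assumption on the noise: on average over $\ln t$, the fidelity with the Newtonian Schrödinger evolution is at most of order $(\hbar/E_Gt)^{1/2}$. The Diósi–Penrose model attains this order. Exponential decay, however, does not survive memory. A classical potential can preserve half the visibility of one superposition forever, or a quarter of the visibility of all superpositions at one chosen time.

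## 1. Introduction

Whether gravity is quantum is still undecided, and decoherence is one of the few routes to the question at low energy. Bassi, Großardt and Ulbricht [1] reviewed the field and found many models but no general treatment. The central one is due to Diósi [2] and Penrose [3]. In it, a superposition of two mass distributions decays as $\exp(-E_Gt/\hbar)$, where $E_G$ is the Newtonian energy of their difference. In [1] this law rests on a postulated noise correlator and on a heuristic uncertainty argument.

It has since been derived from the classicality of gravity, within limits. Kafri, Taylor and Milburn [4] built the gravitational force from measurement and feedback, and Tilloy and Diósi [5] built the Newtonian field in this way. Tilloy and Diósi then showed that the Diósi–Penrose model has the least decoherence among their Gaussian white-noise schemes [6]. Oppenheim *et al.* [7] proved a trade-off between decoherence and diffusion for Markovian hybrid dynamics. Braccini *et al.* [8] use the resulting noise floor to constrain continuous Markovian theories.

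Two gaps remain. The trade-off relies on the Markov assumption, as noted in [9]. And continuity matters: Piccione and Bassi [10] found a Poissonian model that decoheres less than every continuous one.

A parallel line of work assumes that gravity cannot entangle, either for time-local dynamics [11] or for channels built from local operations and classical communication [12, 13]. That hypothesis is different from classicality of the potential, since the Diósi–Penrose model itself can entangle [14].

Here we allow the potential to be sourced by any measurement of the mass configuration, however nonlocal, nonlinear or adaptive, and to depend on the entire past record. Section 2 defines this class. Section 3 gives the sharp bound for a single mass. Section 4 contains the long-time theorem, which makes no assumption on the statistics of the potential. Section 5 discusses experiments.

## 2. Classical potentials acting on quantum matter

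### 2.1. Branches and records

As in the derivation of the damping time in [1, section 3.1], we neglect the kinetic term. Matter is then in a superposition of orthogonal *branches* $z$ with fixed mass densities $\mu_z$. Write $(a,b)=\int a\,b\,\mathrm d^3x$ and define

$$
\Phi_z(\mathbf x)=-G\int\frac{\mu_z(\mathbf y)}{|\mathbf x-\mathbf y|}\,\mathrm d^3y,\qquad V(z)=\tfrac12(\Phi_z,\mu_z),
$$

$$
E_G(z,z')=-\tfrac12(\Phi_z-\Phi_{z'},\mu_z-\mu_{z'})\ge0. \tag{1}
$$

The densities have finite energy. In a regularized theory they are the smeared densities. Quantized Newtonian gravity multiplies the amplitude of branch $z$ by $e^{-itV(z)/\hbar}$.

A *classical mediator* is specified by three requirements.

1. There is a classical record, which grows with time and may include data never observed. In branch $z$ it has law $P_z$. The record up to time $t$ has density $p_t(z)$ with respect to a reference law common to all branches, and $p_0=1$.
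2. The integrated potential $\Theta_t(\mathbf x)=\int_0^t\Phi(\mathbf x,s)\,\mathrm ds$ is a function of the record up to time $t$. White noise and impulses are allowed.
3. Given the record, the amplitude of branch $z$ is multiplied by

$$
\sqrt{p_t(z)}\;e^{-i\theta_t(z)},\qquad \theta_t(z)=(\Theta_t,\mu_z)/\hbar. \tag{2}
$$

All quantities are assumed jointly measurable in their arguments. The modulus in (2) is dictated by linearity and the Born rule. The phase is the physical hypothesis: gravity acts on matter through one classical potential, the same for every branch. Some such hypothesis is indispensable, since otherwise the quantum phase $tV(z)/\hbar$ could be inserted by hand.

Averaging over records gives $\rho_t(z,z')=M_t(z,z')\rho_0(z,z')$, with

$$
M_t(z,z')=\mathbb E\Big[\sqrt{p_t(z)p_t(z')}\;e^{-i[\theta_t(z)-\theta_t(z')]}\Big]. \tag{3}
$$

Here $\mathbb E$ is the reference expectation, and (3) does not depend on the choice of reference.

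### 2.2. Known models

The class contains the continuous models of [5, 6] and the Poissonian model of [10]. It does not contain the Schrödinger–Newton equation, which is nonlinear in the state.

The argument of [6] takes a short form here. Let the record be $\Phi=\Phi_z+\delta\Phi$, with $\delta\Phi$ centred Gaussian noise whose covariance does not depend on $z$. Then

$$
M_t(z,z')=\exp\Big(-\frac{it}{\hbar}[V(z)-V(z')]-\frac{D^2}{8}-\frac{s^2}{2}\Big). \tag{4}
$$

In this formula $s^2$ is the variance of $\theta_t(z)-\theta_t(z')$, and $D$ is the distance between the two mean potentials in the metric of the inverse covariance. The Cauchy–Schwarz inequality gives $Ds\ge2E_Gt/\hbar$, so $|M_t|\le e^{-E_Gt/\hbar}$. Equality holds for the covariance $\hbar G\,\delta(t-t')/(2|\mathbf x-\mathbf y|)$. This is the Diósi–Penrose mediator.

Formula (4) depends on Gaussian statistics and is not available in what follows.

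## 3. A single mass in two places

### 3.1. The visibility bound

Take two branches $a=0,1$. Put $\Delta\mu=\mu_1-\mu_0$ and

$$
\theta=(\Theta_t,\Delta\mu)/\hbar,\qquad \varphi=t[V(1)-V(0)]/\hbar,\qquad \sigma=E_Gt/\hbar.
$$

The visibility of the fringe at its Newtonian position is

$$
\mathcal V(t)=\mathrm{Re}\,[e^{i\varphi}M_t(1,0)].
$$

It equals the ordinary visibility $|M_t|$ when the fringe is not displaced.

In branch $a$ the potential should be $\Phi_a$. Define the phase error and its bias by

$$
\varepsilon_a=\theta-t(\Phi_a,\Delta\mu)/\hbar,\qquad b(t)=\max_{a=0,1}|\mathbb E_a\sin\varepsilon_a|, \tag{5}
$$

where $\mathbb E_a$ is the expectation under $P_a$. We call the noise *unbiased* if $b=0$. This holds if a test interferometer with coupling $\Delta\mu$, placed in the field of either branch, shows its fringe at the Newtonian position. It holds in particular whenever $\Phi-\Phi_a$ is distributed symmetrically about zero. Its colour, tails and dependence on $a$ are then arbitrary.

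**Theorem 1.** *For every classical mediator and every $t$,*

$$
\mathcal V(t)\le\frac{1+b(t)}{1+|\sin(E_Gt/\hbar)|}. \tag{6}
$$

*There is an unbiased mediator that attains equality for all $0\le E_Gt/\hbar\le\pi/2$ and has $\mathcal V=1/2$ at all later times.*

*Proof of the bound.* By (1), $t(\Phi_0,\Delta\mu)/\hbar=\varphi+\sigma$ and $t(\Phi_1,\Delta\mu)/\hbar=\varphi-\sigma$. With $u=\theta-\varphi$ we therefore have

$$
\varepsilon_0=u-\sigma,\qquad \varepsilon_1=u+\sigma,\qquad \mathcal V=\mathbb E\big[\sqrt{p_t(0)p_t(1)}\cos u\big].
$$

Choose $\eta=\pm1$ so that $\eta\sin\sigma=|\sin\sigma|$. The relations

$$
\sin(u+\sigma)-\sin(u-\sigma)=2\cos u\sin\sigma,\qquad \sin(u+\sigma)\sin(u-\sigma)=\sin^2u-\sin^2\sigma
$$

give the identity

$$
(1-\eta\sin\varepsilon_0)(1+\eta\sin\varepsilon_1)=(\cos u+|\sin\sigma|)^2.
$$

Also $(1+|\sin\sigma|)\cos u\le\cos u+|\sin\sigma|$. By the Cauchy–Schwarz inequality,

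$$
\begin{aligned}
(1+|\sin\sigma|)\,\mathcal V&\le\mathbb E\Big[\sqrt{p_t(0)(1-\eta\sin\varepsilon_0)}\,\sqrt{p_t(1)(1+\eta\sin\varepsilon_1)}\Big]\\
&\le\sqrt{(1-\eta\,\mathbb E_0\sin\varepsilon_0)(1+\eta\,\mathbb E_1\sin\varepsilon_1)}\;\le\;1+b. \qquad\blacksquare
\end{aligned}
$$

The same proof covers branches that follow prescribed paths. One replaces each product with $t$ by a time integral, so that $\sigma=\int E_G\,\mathrm dt/\hbar$, and sets $\theta=\int(\Phi,\Delta\mu)\,\mathrm dt/\hbar$.

### 3.2. The extremal mediator

To complete the theorem, let $\bar\Phi=(\Phi_0+\Phi_1)/2$. Draw a time $t_1\in(0,\infty]$, independently of the branch, with

$$
\mathrm{Prob}(t_1>t)=v(t)=\begin{cases}1/(1+\sin\sigma),&\sigma\le\pi/2,\\ 1/2,&\sigma>\pi/2.\end{cases}
$$

Before $t_1$ nothing is measured and $\Phi=\bar\Phi$. In these runs $u=0$, $\varepsilon_0=-\sigma$ and $\varepsilon_1=\sigma$.

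At $t_1$ the branch $a$ is measured perfectly. An impulse proportional to $\Phi_1-\Phi_0$ then sets $\varepsilon_a=(-1)^a\pi/2$. The potential is $\Phi_a$ until $\sigma=\pi/2$, and $2\Phi_a-\bar\Phi$ afterwards. In these runs $\varepsilon_a=(-1)^a\max(\pi/2,\sigma)$.

It follows that

$$
\mathbb E_a\sin\varepsilon_a=(-1)^a\big[(1-v)\sin\max(\pi/2,\sigma)-v\sin\sigma\big]=0
$$

at all times. Only the unmeasured runs contribute to (3), so $M_t(1,0)=v(t)e^{-i\varphi}$. This proves the second part of Theorem 1. $\blacksquare$

Thus every unbiased potential loses at least half of the Newtonian fringe at $t=\pi\hbar/2E_G$, but it need never lose more.

### 3.3. The memoryless case

Suppose the averaged dynamics is a semigroup, so that $M_t(1,0)=e^{-(\Gamma+i\omega)t}$. Then $\mathcal V=1-\Gamma t+O(t^2)$, and (6) gives

$$
\Gamma\ge\frac{E_G}{\hbar}-\liminf_{t\to0}\frac{b(t)}{t}. \tag{7}
$$

The principle of least decoherence [6] therefore holds, with its exact constant, for every unbiased memoryless mediator, with or without jumps.

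Inequality (7) also shows how the principle can be evaded. If only the mean of the potential is Newtonian, then $|\sin x-x|\le|x|^3/6$ gives $b\le\max_a\mathbb E_a|\varepsilon_a|^3/6$. For diffusive noise with bounded coefficients this is $O(t^{3/2})$, and the correction in (7) vanishes. For jumps it is of order $t$. A model such as that of [10] can fall below $E_G/\hbar$ only by giving test interferometers a non-Newtonian fringe shift, with $b(t)/t$ at least as large as the deficit.

## 4. Long times

### 4.1. The fidelity bound

Two branches cannot force complete decoherence, because the single potential $\bar\Phi$ gives their relative phase exactly. With many branches no single potential does so, and the mediator must keep learning which branches are occupied. We now show that this is enough, without any assumption of unbiasedness.

Let $\nu$ be a probability measure on the branches. Take as initial state the constant wave function in $L^2(\nu)$. Its fidelity with the quantum Newtonian evolution is

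$$
F(t)=\iint M_t(z,z')\,e^{it[V(z)-V(z')]/\hbar}\,\mathrm d\nu(z)\,\mathrm d\nu(z'). \tag{8}
$$

If the mediator reproduces the Newtonian phases, $F$ is the mean visibility $\iint|M_t|\,\mathrm d\nu\,\mathrm d\nu$. A small $F$ therefore means either wrong phases or decoherence of most pairs of branches.

The geometry enters through

$$
\kappa(t)=\sup_\Theta\Big|\int e^{i[tV(z)-(\Theta,\mu_z)]/\hbar}\,\mathrm d\nu(z)\Big|. \tag{9}
$$

This measures how well a fixed external potential can imitate the Newtonian evolution. It does not involve the mediator.

**Theorem 2.** *Suppose that $\kappa(t)\le\sqrt{\tau/t}$ for all $t>0$. Then, for every classical mediator and every $T\ge\tau$,*

$$
\int_\tau^T\sqrt{\frac t\tau}\;F(t)\,\frac{\mathrm dt}{t}\le100\Big(3+\ln\frac T\tau\Big). \tag{10}
$$

In words, $\sqrt{t/\tau}\,F(t)$ is bounded by a universal constant on average over $\ln t$. In particular, the ordinary time average of $F$ over $[0,T]$ is $O(\sqrt{\tau/T}\,\ln(T/\tau))$ for large $T$. The mediator may know both $\nu$ and $T$ in advance.

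### 4.2. Two examples

We use van der Corput's estimate [15] in the following form. If a real smooth function $\psi$ has $|\psi''|\ge\lambda$ on an interval, then on that interval

$$
\Big|\int e^{i\psi}\Big|\le\sqrt{32/\lambda}. \tag{11}
$$

To check the constant, note that the set $|\psi'|\le\xi$ has length at most $2\xi/\lambda$. Integration by parts bounds each of the at most two remaining pieces by $2/\xi$. Take $\xi=\sqrt{2\lambda}$.

*A. Mass shared between two places.* Let $\mu_k=(1-k)\mu_0+k\mu_1$, with $k$ uniform on $[0,1]$. This idealizes a large condensate in a deep double well. The term $(\Theta,\mu_k)$ is affine in $k$, while $V''(k)=-2E_G$ with $E_G=E_G(0,1)$. By (11), Theorem 2 applies with

$$
\tau=16\hbar/E_G.
$$

The Diósi–Penrose mediator gives

$$
F(t)=\int_0^1\!\!\int_0^1e^{-E_Gt(k-k')^2/\hbar}\,\mathrm dk\,\mathrm dk'\;\sim\;\frac{\sqrt\pi}{4}\sqrt{\frac\tau t}\qquad(t\to\infty).
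$$

Hence **(10) is optimal up to its numerical constant**. In this sense no classical potential outperforms the Diósi–Penrose model by more than a constant factor, whatever its memory.

*B. Two rigid spheres.* Let two homogeneous spheres of mass $m$ have their centres on a common axis. The centres are uniformly delocalized over $x\in[0,L]$ and $y\in[d,d+L]$, and the spheres never touch. Then $V=\text{const}+W(y-x)$ with $W(r)=-Gm^2/r$.

The term $(\Theta,\mu_{xy})$ is a function of $x$ plus a function of $y$. The integral in (9) is therefore a matrix element, between unit vectors of $L^2(\mathbb R)$, of convolution with $L^{-1}e^{itW/\hbar}$ restricted to $[d-L,d+L]$. By Plancherel's theorem,

$$
\kappa(t)\le\frac1L\sup_q\Big|\int_{d-L}^{d+L}e^{i[tW(r)/\hbar-qr]}\,\mathrm dr\Big|.
$$

Since $|W''|\ge2Gm^2/(d+L)^3$, Theorem 2 applies with

$$
\tau=\frac{16\hbar\,(d+L)^3}{Gm^2L^2}.
$$

No expansion of the Newtonian potential has been made.

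### 4.3. Proof of Theorem 2

The proof balances two facts. A fixed conditional wave function cannot follow the Newtonian phase for long. And changing the wave function costs information, of which only a logarithmic amount is useful. The first fact is the $TT^*$ argument for dispersive equations [16]. The dyadic summation that combines the two is modelled on the use of bounded quadratic variation in [17].

Let $N\ge1$ be the least integer with $2^N\tau\ge T$, and put $\Lambda=2^{N/2}$. On records up to time $2^N\tau$, take the mixture $\int P_z\,\mathrm d\nu(z)$ as the reference law. Then $p_t(z)$ is a martingale in $t$ for $\nu$-almost every $z$, and $\int p_t\,\mathrm d\nu=1$ almost surely. In $L^2(\nu)$ set

$$
f_t=\sqrt{p_t},\qquad e_t=e^{i[\theta_t-tV/\hbar]}.
$$

Both are unit vectors, and $F(t)=\mathbb E|\langle e_t,f_t\rangle|^2$.

*Step 1: dispersion.* The difference $\theta_t-\theta_s$ is the phase of a single potential. For every record, (9) therefore gives $|\langle e_t,e_s\rangle|\le\sqrt{\tau/|t-s|}$.

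Let $I$ be a time interval of length $h$. Consider the map $S:w\mapsto\langle e_t,w\rangle$ from $L^2(\nu)$ to $L^2(I)$. The operator $SS^*$ has kernel $\langle e_t,e_s\rangle$, so Schur's test bounds its norm by

$$
\sup_{t\in I}\int_I\sqrt{\tau/|t-s|}\,\mathrm ds=\sqrt{8\tau h}.
$$

Thus

$$
\int_I|\langle e_t,w\rangle|^2\,\mathrm dt\le\sqrt{8\tau h}\,\|w\|^2. \tag{12}
$$

This holds record by record, so $w$ may depend on the record in any way.

*Step 2: removing the peaks.* Put $g_t=\min(f_t,\sqrt\Lambda)$. Since $0\le f_t-g_t\le f_t^2/(4\sqrt\Lambda)$,

$$
|\langle e_t,f_t-g_t\rangle|\le\frac1{4\sqrt\Lambda}. \tag{13}
$$

*Step 3: the information budget.* Let $H(p)=p\ln p$ for $p\le\Lambda$, continued along its tangent for $p>\Lambda$. Then $H(1)=0$ and $-1/e\le H(p)\le p(1+\ln\Lambda)$. Write $\bar p=\min(p,\Lambda)$. For $p>0$ and $q\ge0$,

$$
\begin{aligned}
H(q)-H(p)-H'(p)(q-p)&=\int_p^q(q-r)H''(r)\,\mathrm dr\\
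&\ge\int_{\bar p}^{\bar q}\frac{\bar q-r}{r}\,\mathrm dr\\
&=\bar q\ln\frac{\bar q}{\bar p}-\bar q+\bar p\;\ge\;\big(\sqrt{\bar q}-\sqrt{\bar p}\big)^2.
\end{aligned}
$$

The first inequality holds because $H''(r)=1/r$ below $\Lambda$ and $H''=0$ above it. The second follows from $\ln y\ge1-1/y$ at $y=\sqrt{\bar q/\bar p}$.

Take $p=p_s(z)$ and $q=p_t(z)$ with $s<t$, and condition on the record up to time $s$. The linear term vanishes by the martingale property. Where $p_s=0$ we also have $p_t=0$ almost surely, and there is nothing to prove. With $A(t)=\mathbb E\int H(p_t)\,\mathrm d\nu$ we obtain

$$
\mathbb E\|g_t-g_s\|^2\le A(t)-A(s),\qquad 0=A(0)\le A(t)\le1+\ln\Lambda. \tag{14}
$$

The function $A$ is nondecreasing. It is a truncated mutual information between branch and record. This step uses the classical nature of the record, from which information cannot be coherently erased.

*Step 4: one time interval.* Let $I$ have length $h$, and let $B$ be the increase of $A$ across $I$. For a process $w_t$ define the seminorm

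$$
\|w\|_I=\Big(\mathbb E\int_I|\langle e_t,w_t\rangle|^2\,\mathrm dt\Big)^{1/2}.
$$

Divide $I$ into $2^n$ equal parts. Let $g^{(n)}$ be constant on each part, equal to the value of $g$ at its left endpoint. By (12),

$$
\|g^{(0)}\|_I^2\le\sqrt{8\tau h}.
$$

For $n\ge1$, the difference $g^{(n)}-g^{(n-1)}$ vanishes on the first, third, … parts. On each of the others it is constant and equals the increment of $g$ across the preceding part. Applying (12) on each part, and then (14), gives

$$
\|g^{(n)}-g^{(n-1)}\|_I^2\le\sqrt{8\tau h\,2^{-n}}\;B.
$$

Since $\|e_t\|=1$, (14) also gives $\|g-g^{(n)}\|_I^2\le2^{-n}hB$, which tends to zero. No continuity of the record is needed. Summing over $n$ and adding (13),

$$
\Big(\int_IF\,\mathrm dt\Big)^{1/2}\le(8\tau h)^{1/4}\big(1+c\sqrt B\big)+\frac{\sqrt h}{4\sqrt\Lambda},\qquad c=\sum_{n\ge1}2^{-n/4}<5.3. \tag{15}
$$

*Step 5: all time scales.* Apply (15) to $I_j=[h_j,2h_j]$, where $h_j=2^j\tau$ and $0\le j<N$. Let $B_j$ be the corresponding increase of $A$. Because $(h_j/\tau)^{1/4}\le\sqrt\Lambda$,

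$$
\int_{I_j}\frac{F\,\mathrm dt}{\sqrt{\tau t}}\le\Big(8^{1/4}+\tfrac14+8^{1/4}c\sqrt{B_j}\Big)^2\le7.5+160\,B_j.
$$

All the intervals share one budget: by (14), $\sum_jB_j\le1+\ln\Lambda\le1+0.35N$. The sum over $j$ is therefore at most $160+63.5N$. Finally $N\le1+\log_2(T/\tau)$, so this is at most $224+92\ln(T/\tau)$, which implies (10). $\blacksquare$

### 4.4. Why the time average is necessary

At a single time no bound that tends to zero can hold, however large the masses.

**Proposition 3.** *For any family of branches, any time $t_*>0$ and any $\lambda>0$, there is a classical mediator such that*

$$
\Big|e^{it_*[V(z)-V(z')]/\hbar}M_{t_*}(z,z')-\tfrac14\Big|\le\tfrac34\,e^{-\lambda E_G(z,z')}
$$

*for all $z,z'$. Moreover $F(t_*)\ge1/4$ for every $\nu$.*

*Proof.* The record is a pair $(\Theta,\alpha)$, produced immediately after $t=0$. Under the reference law, $\Theta$ is a centred Gaussian field with covariance $\lambda\hbar^2G/|\mathbf x-\mathbf y|$, and $\alpha$ is an independent uniform angle. Set

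$$
\chi(z)=\alpha+[t_*V(z)-(\Theta,\mu_z)]/\hbar,\qquad p(z)=4\,[\cos\chi(z)]_+^2,\qquad \Phi=\Theta/t_*,
$$

where $[\,\cdot\,]_+$ denotes the positive part. The average of $p(z)$ over $\alpha$ is $1$, as required.

At time $t_*$ the factor (2) equals $e^{-i\alpha}e^{-it_*V(z)/\hbar}\,\gamma(\chi(z))$, where

$$
\gamma(\chi)=2[\cos\chi]_+\,e^{i\chi}=\sum_nc_ne^{in\chi},\qquad c_0=\tfrac12,\qquad\sum_n|c_n|^2=1.
$$

Averaging over $\alpha$ and then over $\Theta$ gives

$$
e^{it_*[V(z)-V(z')]/\hbar}M_{t_*}(z,z')=\sum_n|c_n|^2\,e^{int_*[V(z)-V(z')]/\hbar}\,e^{-n^2\lambda E_G(z,z')}.
$$

The term $n=0$ equals $1/4$, and the other terms have total weight $3/4$. Each term is a positive semidefinite kernel, so $F(t_*)\ge1/4$. $\blacksquare$

This mediator acts like a Fresnel zone plate in configuration space. It keeps the branches whose phases will be nearly right at $t_*$. Theorem 2 shows that it cannot be refocused often enough to improve the average.

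## 5. Table-top experiments

The strongest present constraints on the Diósi–Penrose model come from searches for spontaneous radiation [18, 19]. They probe the noise at X-ray frequencies, so their interpretation depends on its spectrum. Theorem 1 gives an interferometric criterion that does not.

For a homogeneous sphere of mass $m$ and radius $R$, displaced by $L\ge2R$,

$$
E_G=Gm^2\Big(\frac{6}{5R}-\frac1L\Big).
$$

Take $m=10^{-14}$ kg, $R=1\ \mu$m and $L=10\ \mu$m. Then $E_G/\hbar\approx70\ \mathrm s^{-1}$, and $E_Gt/\hbar=\pi/2$ at $t\approx23$ ms. An undisplaced fringe of visibility above $1/2$ at that time would exclude every unbiased classical potential that couples to this mass density. The threshold cannot be lowered, because of the mediator of section 3.2. If gravity is smeared on a scale comparable with $R$ or larger, $E_G$ must be computed from the smeared density.

The two extremal constructions also show the limits of such tests. A small surviving fringe long after $\hbar/E_G$ would exclude the Diósi–Penrose model, but not classical gravity. Without a hypothesis on the noise, even a correct fringe of visibility just below $1/4$ for every pair of branches, at one fixed time, admits a classical explanation. Theorem 2 shows that scanning the interrogation time removes this possibility in principle.

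## 6. Conclusions

The time scale $\hbar/E_G$ follows from the classicality of the Newtonian potential under much weaker conditions than continuous, memoryless monitoring. With unbiased phase noise, the visibility of a single mass obeys the sharp bound (6). With no condition on the noise, a delocalized mass distribution obeys the long-time bound (10), and the Diósi–Penrose model is optimal there up to a constant. The exponential form of the decay is a consequence of extra assumptions, such as Gaussian or memoryless noise, and fails in general.

The results are nonrelativistic and treat the branches as fixed or guided. They assume linear quantum mechanics and a mediator with no quantum memory. The constant in (10) has not been optimized, and the bound is informative only for $T/\tau$ well above $10^4$. Finding the best constant, and including free motion of the masses, remain open.

## References

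[1] A. Bassi, A. Großardt and H. Ulbricht, *Class. Quantum Grav.* **34**, 193002 (2017), arXiv:1706.05677.

[2] L. Diósi, *Phys. Lett. A* **120**, 377 (1987); *Phys. Rev. A* **40**, 1165 (1989).

[3] R. Penrose, *Gen. Rel. Grav.* **28**, 581 (1996).

[4] D. Kafri, J. M. Taylor and G. J. Milburn, *New J. Phys.* **16**, 065020 (2014).

[5] A. Tilloy and L. Diósi, *Phys. Rev. D* **93**, 024026 (2016).

[6] A. Tilloy and L. Diósi, *Phys. Rev. D* **96**, 104045 (2017), arXiv:1706.01856.

[7] J. Oppenheim, C. Sparaciari, B. Šoda and Z. Weller-Davies, *Nat. Commun.* **14**, 7910 (2023).

[8] L. Braccini, E. Panella, A. Serafini, S. Bose and J. Oppenheim, arXiv:2611.38148.

[9] I. Layton, J. Oppenheim, A. Russo and Z. Weller-Davies, arXiv:2307.02557.

[10] N. Piccione and A. Bassi, arXiv:2502.04996.

[11] G. Fabiano, T. Fujita, A. Matsumura and D. Carney, arXiv:2603.26075.

[12] L. Lami, J. S. Pedernales and M. B. Plenio, *Phys. Rev. X* **14**, 021022 (2024).

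[13] T. Feng and V. Vedral, arXiv:2611.12229.

[14] D. Trillo and M. Navascués, *Phys. Rev. D* **111**, L121101 (2025).

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), chapter VIII.

[16] M. Keel and T. Tao, *Amer. J. Math.* **120**, 955 (1998).

[17] H. Koch and D. Tataru, *Comm. Pure Appl. Math.* **58**, 217 (2005).

[18] S. Donadi *et al.*, *Nat. Phys.* **17**, 74 (2021).

[19] C. Curceanu, N. Bortolotti, L. Diósi, S. Manti and K. Piscicchia, arXiv:2610.35608.
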